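\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htheta}{\hat{\theta}}
\newcommand{\Lap}{\mathrm{Laplace}}

\title{Optimal Estimation with Heterogeneous Differential Privacy:\\ A Short Proof for the Central and Local Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of a platform that estimates a bounded mean from users who each demand their own level of differential privacy. Fallah, Makhdoumi, Malekian, and Ozdaglar determined the minimax error in the central setting up to a logarithmic factor. We give a short, self-contained proof of their theorem. The lower bound follows from one covariance identity, Bayes' rule, and the Cauchy--Schwarz inequality. The upper bound is attained by a linear estimator whose weights are read off from the lower bound. The two bounds match without the logarithm, have explicit constants, and hold for all privacy levels. The same identity also yields the minimax theorem for the local setting.
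\end{abstract}

\section{Introduction}

People differ in how much privacy they require before sharing their data. A platform that buys data from them has to know how accurate an estimate a given profile of privacy levels permits, and which estimator delivers that accuracy.

\citet{FMMO} answer this question for the mean of a bounded distribution, and they build their data acquisition mechanisms on the answer. Their main theorem (their Theorem 1) concerns $n$ users with central privacy levels $\eps_1\le\dots\le\eps_n\le1$. In terms of
\begin{equation}\label{eq:D}
D=\min_{0\le k\le n}\left\{n-k+S_k^2\right\},\qquad S_k=\sum_{i=1}^k\eps_i,
\end{equation}
it says that every private estimator has worst-case mean squared error at least $c_l\min\{1/D,1\}$, and that some private linear estimator has error at most $c_u\log(n+1)/D$. Here $c_l$ and $c_u$ are positive universal constants.

This paper gives a simpler proof of that theorem. We show that the minimax error lies between
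\[
\frac{1}{9(D+2)}\qquad\text{and}\qquad\frac{9}{4D},
\]
with no restriction on the size of the privacy levels. For the lower bound, we draw the mean uniformly at random. A single integral then shows that the error of \emph{every} estimator has covariance exactly $1/6$ with a fixed sum that has one term per user and one for the prior. Privacy bounds the contribution of the first $k$ users, and orthogonality bounds the rest. For the upper bound, we cap all privacy levels at $1/\sqrt D$ and weight the users by their capped levels. The definition of $D$ is exactly what makes this choice work.

The gain in simplicity comes from the steps that disappear. The original lower bound uses Le Cam's lemma, a hybrid of two product distributions, a telescoping estimate in total variation, the data processing and Pinsker inequalities, the chain rule for relative entropy, and a tuned distance between two hypotheses. Ours uses no distance between distributions and tunes no parameter. The original upper bound searches for a threshold index, treats two estimators separately, and loses a harmonic sum. Ours analyzes one estimator in a few lines.

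\subsection{Related Literature}

The closest work after \citet{FMMO} is \citet{CMC}, who removed both the logarithm and the restriction $\eps_n\le1$. These improvements are therefore theirs, and our contribution is the proof. They solve the optimization problem for the best linear weights through a recursion, obtain a lower bound by Le Cam's method, and prove in a further theorem that the two expressions are comparable. We need neither the optimal weights nor a comparison theorem, because both of our bounds are expressed in $D$ from the start. Capping the weights already appears in \citet{FMMO}, and \citet{CEGPZ} and \citet{CZ} also describe the optimal linear weights through a cap. To our knowledge, the choice $1/\sqrt D$ and its analysis are new. \citet{DG} treat Gaussian data up to logarithmic factors, again with a lower bound by Le Cam's method.

Our lower bound belongs to the literature on fingerprinting, which began in privacy with \citet{BUV}. The identity that we use is a form of the fingerprinting lemma of \citet{DSSUV} and \citet{BSU}, and it is the integration by parts behind the van Trees inequality \citep{GL}. \citet{UMBGA} and \citet{STU} apply fingerprinting to a mixture of public and private samples and bound the two groups separately. Our split at the index $k$ is the same idea, and it is also the split that \citet{FMMO} make in total variation. Related arguments based on the score appear in \citet{CWZ}, in \citet{CCV} for servers with different privacy budgets, and in \citet{BCO} for local privacy. Reading differential privacy as a bound on posterior odds is standard. Our part is to combine these ideas into an elementary argument for arbitrary profiles of privacy levels. None of the cited results is assumed in the proofs.

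Section \ref{sec:model} sets up the problem, states the central and local theorems, and explains the ideas behind them. Section \ref{sec:conclusion} concludes. Complete proofs are in the appendix.

\section{Differential privacy and the estimation problem}\label{sec:model}

Let $\mathcal P^*$ be the family of distributions on $\mathcal X=[-1/2,1/2]$. Users $1,\dots,n$ hold independent samples $X_1,\dots,X_n$ from an unknown $P\in\mathcal P^*$, and the platform estimates the mean $\theta(P)$. The privacy levels $\bm\eps=(\eps_i)_{i=1}^n$ are known, and we label the users so that $0\le\eps_1\le\dots\le\eps_n$. Estimators may be randomized.

\subsection{Central and local differential privacy}

We use the heterogeneous versions of the definitions in \citet{DMNS} and \citet{DJW}, as in \citet{FMMO}.

\begin{definition}[Central differential privacy]
An estimator $\htheta$ is $\bm\eps$-centrally differentially private if
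\[
\Pb(\htheta(x)\in A)\le e^{\eps_i}\,\Pb(\htheta(x')\in A)
\]
for every user $i$, every measurable set $A$, and all $x,x'\in\mathcal X^n$ that agree outside coordinate $i$.
\end{definition}

\begin{definition}[Local differential privacy]
An estimator is $\bm\eps$-locally differentially private if it sees only the reports $\hat X_i=\mathcal C_i(X_i)$, where the channels $\mathcal C_i$ are randomized independently and satisfy
\[
\Pb(\mathcal C_i(x)\in A)\le e^{\eps_i}\,\Pb(\mathcal C_i(x')\in A)
\]
for every measurable set $A$ and all $x,x'\in\mathcal X$.
\end{definition}

We write $\mathcal L_c(\bm\eps)$ for the infimum of $\sup_{P\in\mathcal P^*}\E[(\htheta-\theta(P))^2]$ over centrally private estimators. We write $\mathcal L_l(\bm\eps)$ for the infimum over locally private estimators and their channels. Finally, $\Lap(b)$ denotes independent noise with density $e^{-|z|/b}/(2b)$ and variance $2b^2$.

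\subsection{Optimal estimation with central differential privacy}

A linear estimator in this setting has the form
\begin{equation}\label{eq:linear}
\htheta=\sum_{i=1}^n w_iX_i+\Lap(1/\eta),\qquad \sum_{i=1}^n w_i=1.
\end{equation}
Our main result bounds the error of all private estimators from below and exhibits a linear one that matches the bound.

\begin{theorem}\label{thm:central}
Let $0\le\eps_1\le\dots\le\eps_n$, and let $D$ be given by \eqref{eq:D}. Then
\begin{equation}\label{eq:lb}
\mathcal L_c(\bm\eps)\ge\frac1{9(D+2)}.
\end{equation}
Moreover, if $D>0$, the estimator \eqref{eq:linear} with $\eta=\sqrt D$ and $w_i$ proportional to $\min\{\eps_i,1/\sqrt D\}$ is $\bm\eps$-centrally differentially private, and for every $P\in\mathcal P^*$,
\begin{equation}\label{eq:ub}
\E\big[(\htheta-\theta(P))^2\big]\le\frac{9}{4D}.
\end{equation}
\end{theorem}

This contains Theorem 1 of \citet{FMMO} in full. The quantity $\max_k (n-k+S_k^2)^{-1}$ in their statement is $1/D$. Since $D+2\le3\max\{D,1\}$, their lower bound follows with $c_l=1/27$. Since $\log(n+1)\ge\log2$, their upper bound follows with $c_u=9/(4\log2)$.\footnote{We have $D=0$ only when every $\eps_i$ is zero. Their upper bound is then infinite, and the constant estimator $0$, which they also count as linear, is private and has error at most $1/4$.}

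The proof of \eqref{eq:lb} uses data with values $\pm1/2$ and a uniformly distributed mean $\theta$. Writing $Z_i=X_i-\theta$, we show that every estimator with finite worst-case error satisfies
\begin{equation}\label{eq:identity}
\E\Big[(\htheta-\theta)\Big(\sum_{i=1}^nZ_i-2\theta\Big)\Big]=\frac16.
\end{equation}
Privacy means that observing $\htheta$ moves the conditional mean of $Z_i$ by at most $\eps_i/4$. The first $k$ users therefore contribute at most $S_k/4$ times the root mean squared error. The remaining terms are orthogonal, so they contribute at most $\sqrt{(n-k+2)/6}$ times that error. These are the two parts of $D$.

For \eqref{eq:ub}, we aim at an error of order $1/D$ and so allow noise of scale $1/\sqrt D$. Privacy then requires $w_i\le\eps_i/\sqrt D$, and the sampling variance is small enough if $w_i\le1/D$. The only question is whether weights obeying both limits can add up to one, and \eqref{eq:D} says that they can.

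An example shows that the location of the cap matters. Take $\eps_i=(n-i+1)^{-1/2}$. Then $S_k\ge k/\sqrt n$, so $D\ge3n/4$, and our estimator has error at most $3/n$. On this profile, the construction of \citet{FMMO} caps no user and takes weights proportional to $\eps_i$. For data of variance $1/4$, its error is at least $\sum_i\eps_i^2/(4S_n^2)\ge\log(n+1)/(16n)$.

\subsection{Optimal estimation with local differential privacy}

Identity \eqref{eq:identity} does not involve privacy, so it applies to the local setting as well. It gives Theorem 2 of \citet{FMMO} with the same constants as above.

\begin{theorem}\label{thm:local}
Let $0\le\eps_i\le1$ for all $i$, and let $V=\sum_{i=1}^n\eps_i^2$. Then
\[
\mathcal L_l(\bm\eps)\ge\frac1{9(V+2)}.
\]
Moreover, if $V>0$, the linear estimator
\[
\htheta=\sum_{i:\,\eps_i>0}\frac{\eps_i^2}{V}\,\hat X_i,\qquad \hat X_i=X_i+\Lap(1/\eps_i),
\]
is $\bm\eps$-locally differentially private and has mean squared error at most $9/(4V)$ for every $P\in\mathcal P^*$.
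\end{theorem}

The estimator here is that of \citet{FMMO}. Only one point changes in the lower bound. Each user's conditional mean now moves in response to that user's own report, so the movements are independent and add in squares. This replaces $(\sum_i\eps_i)^2$ by $\sum_i\eps_i^2$.

\section{Conclusion and discussion}\label{sec:conclusion}

One identity yields the minimax lower bounds for both privacy settings, and the central lower bound tells the platform where to cap the weights. In each setting, the better of the stated linear estimator and the constant estimator $0$ is within a factor of $25$ of the minimax error. We have not tried to optimize this factor. The mechanism design results of \citet{FMMO} rely on the two minimax theorems to justify the use of linear estimators. We do not revisit those results here.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

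\section{Proofs}

\subsection*{Proof of Theorem \ref{thm:central}}

\paragraph{The lower bound.}
Let $\htheta$ be a private estimator, and let $\rho^2$ be its worst-case mean squared error, which we may assume is finite. Draw $p$ uniformly from $(0,1)$. Given $p$, let the $X_i$ be independent, equal to $1/2$ with probability $p$ and to $-1/2$ otherwise. Their mean is $\theta=p-1/2$. Write $\E_\theta$ for expectation with $\theta$ held fixed, so that $\E_\theta[(\htheta-\theta)^2]\le\rho^2$. Given $\theta$, the variables $Z_i=X_i-\theta$ are independent and centered. Hence $Z_1,\dots,Z_n,\theta$ are orthogonal, with
\begin{equation}\label{eq:moments}
\E[Z_i^2]=\E[p(1-p)]=\tfrac16,\qquad \E[\theta^2]=\tfrac1{12}.
\end{equation}

We first prove \eqref{eq:identity}. Put $T=\sum_iZ_i-2\theta$. If exactly $s$ of the $X_i$ equal $1/2$, then $T=s+1-(n+2)p$, and the conditional density of $p$ given the data is proportional to $p^s(1-p)^{n-s}$. Since
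\[
\int_0^1\big(s+1-(n+2)p\big)\,p^s(1-p)^{n-s}\,dp=\Big[p^{s+1}(1-p)^{n-s+1}\Big]_0^1=0,
\]
we have $\E[T\mid X_1,\dots,X_n]=0$. Given the data, $\htheta$ is independent of $p$, so $\E[\htheta T]=0$. Also $\E[\theta T]=-2\E[\theta^2]=-1/6$. Subtracting gives \eqref{eq:identity}.

Privacy enters through the following form of Bayes' rule, whose proof comes right after this one.

\begin{lemma}\label{lem:bayes}
Let $B$ equal $1/2$ with probability $p\in(0,1)$ and $-1/2$ otherwise. Suppose that the conditional laws $Q_\pm$ of an observation $Y$ given $B=\pm1/2$ satisfy $e^{-\eps}Q_-\le Q_+\le e^{\eps}Q_-$. Then $|\E[B\mid Y]-\E[B]|\le\eps/4$ almost surely.
\end{lemma}

Fix $\theta$. The other users' data are independent of $X_i$, so averaging the privacy inequality over them shows that the lemma applies with $B=X_i$, $Y=\htheta$, and $\eps=\eps_i$. Thus
\begin{equation}\label{eq:one}
\E_\theta\big[(\htheta-\theta)Z_i\big]=\E_\theta\big[(\htheta-\theta)\,\E_\theta[Z_i\mid\htheta]\big]\le\frac{\eps_i}{4}\,\E_\theta|\htheta-\theta|\le\frac{\rho\,\eps_i}{4}.
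\end{equation}

Now let $k$ attain the minimum in \eqref{eq:D}. In \eqref{eq:identity}, bound the terms $i\le k$ by \eqref{eq:one}, averaged over $\theta$. What remains of $T$ is $\sum_{i>k}Z_i-2\theta$, which has second moment $(n-k+2)/6$ by \eqref{eq:moments}. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:final}
\frac16\le\rho\left(\frac{S_k}{4}+\sqrt{\frac{n-k+2}{6}}\right)\le\rho\,\sqrt{\frac1{16}+\frac16}\;\sqrt{S_k^2+n-k+2}\le\frac\rho2\sqrt{D+2}.
\end{equation}
This is \eqref{eq:lb}.

\paragraph{The upper bound.}
Put $u_i=\min\{\eps_i/\sqrt D,\,1/D\}$, and let $j$ be the number of users with $\eps_i\le1/\sqrt D$. Then
\[
\sum_{i=1}^nu_i=\frac{S_j}{\sqrt D}+\frac{n-j}{D}\ge1.
\]
Indeed, either the first term is at least $1$, or it is at least its own square, in which case the sum is at least $(S_j^2+n-j)/D\ge1$ by \eqref{eq:D}. The weights $w_i=u_i/\sum_m u_m$ therefore satisfy
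\[
w_i\le\eps_i/\sqrt D\qquad\text{and}\qquad w_i\le1/D.
\]
Changing $X_i$ moves $\sum_m w_mX_m$ by at most $w_i$. It thus changes the density of $\htheta$ by a factor of at most $e^{w_i\sqrt D}\le e^{\eps_i}$, which proves privacy. The estimator is unbiased and each $X_i$ has variance at most $1/4$, so
\[
\E\big[(\htheta-\theta(P))^2\big]\le\frac14\sum_{i=1}^nw_i^2+\frac2D\le\frac1{4D}+\frac2D=\frac9{4D}.\qquad\blacksquare
\]

\subsection*{Proof of Lemma \ref{lem:bayes}}

By hypothesis, $dQ_+/dQ_-=e^{\ell}$ for a function $\ell$ with $|\ell|\le\eps$. Let $g(t)=pe^t/(pe^t+1-p)$. Bayes' rule gives $\Pb(B=1/2\mid Y)=g(\ell(Y))$, so
\[
\E[B\mid Y]-\E[B]=g(\ell(Y))-g(0).
\]
The claim follows because $0\le g'=g(1-g)\le1/4$. $\blacksquare$

\subsection*{Proof of Theorem \ref{thm:local}}

Define $\rho$, $\theta$, and $Z_i$ as in the proof of Theorem \ref{thm:central}, so that \eqref{eq:identity} holds. Fix $\theta$ and put $W_i=\E_\theta[Z_i\mid\hat X_i]$. The $W_i$ are independent and centered, and $|W_i|\le\eps_i/4$ by Lemma \ref{lem:bayes}. The pairs $(X_i,\hat X_i)$ are independent and $\htheta$ sees only the reports, so $W_i=\E_\theta[Z_i\mid\hat X_1,\dots,\hat X_n,\htheta]$. Hence
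\[
\E_\theta\Big[(\htheta-\theta)\sum_iZ_i\Big]=\E_\theta\Big[(\htheta-\theta)\sum_iW_i\Big]\le\frac{\rho\sqrt V}{4}.
\]
We average this over $\theta$ and bound the term $-2\theta$ in \eqref{eq:identity} by the Cauchy--Schwarz inequality. As in \eqref{eq:final},
\[
\frac16\le\rho\left(\frac{\sqrt V}{4}+\sqrt{\frac26}\right)\le\frac\rho2\sqrt{V+2},
\]
which is the lower bound.

For the upper bound, changing $X_i$ changes the density of $\hat X_i$ by a factor of at most $e^{\eps_i}$, and users with $\eps_i=0$ report nothing. The estimator is unbiased, and since $\eps_i\le1$, its variance is at most
\[
\sum_{i:\,\eps_i>0}\frac{\eps_i^4}{V^2}\left(\frac14+\frac2{\eps_i^2}\right)\le\frac94\sum_{i=1}^n\frac{\eps_i^2}{V^2}=\frac9{4V}.\qquad\blacksquare
\]

\end{document}
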